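\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[unicode=true]{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ov}{\overline}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf Local Patterns in the Vanishing Viscosity Limit:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near a generic singularity of a scalar conservation law with convex flux, suitably rescaled viscous approximations converge to an eternal solution: a traveling wave, a pair of merging waves, or a solution of Burgers' equation describing the birth of a shock. This is a result of Bressan, Caravenna and Shen. We give a short proof, working with the potential of the solution. Shocks and shock interactions are handled by one upper bound on the space-time Hessian, and shock formation by one family of explicit upper and lower solutions. The argument also needs less from the initial data: $\LL^1$ convergence alone in the first two cases, and local $\CC^3$ instead of $\CC^4$ convergence in the third.
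\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:1}

Where an entropy solution is singular, its viscous approximations stay smooth but vary on a scale that shrinks with the viscosity. By magnifying this scale one expects to see a fixed pattern, which depends only on the type of singularity and on a few parameters. Bressan, Caravenna and Shen \cite{BCS} established this for the scalar conservation law
\begin{equation}\label{cl}
u_t+f(u)_x~=~0,\qquad\qquad u(0,x)=\bar u(x),
\end{equation}
approximated by the solutions $u_\ve$ of
\begin{equation}\label{vcl}
u_t+f(u)_x~=~\ve\,u_{xx}\,,\qquad\qquad u(0,x)=\bar u_\ve(x).
\end{equation}
Our goal is a simpler proof of their two main theorems. We assume throughout:
\begin{itemize}
\item[{\bf (A1)}] {\it $f$ is smooth, and $0<c_1\le f''\le c_2$ on $\R$.}
\item[{\bf (A2)}] {\it $\bar u\in\LL^1(\R)$, and $\|\bar u_\ve-\bar u\|_{\LL^1(\R)}\to0$ as $\ve\to0$.}
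\end{itemize}
Fix a point $\ov P=(\tau,\xi)$ with $\tau>0$. Three kinds of singularity of the entropy solution $u$ at $\ov P$ are considered.

\step{CASE 1.} One shock passes through $\ov P$, with states $u^->u^+$. We set $\Sigma\doteq\{u^-,u^+\}$.

\step{CASE 2.} Two shocks merge at $\ov P$, with states $u^->u^*>u^+$. We set $\Sigma\doteq\{u^-,u^*,u^+\}$.

\medskip
In both cases, all we require is that, as $\delta\to0+$,
\begin{equation}\label{blow}
u(\tau+\delta t,\,\xi+\delta x)~\to~\Lambda_x(t,x)\quad\hbox{in }\LL^1_{loc}(\R^2),
\qquad\quad \Lambda(t,x)\,\doteq\,\min_{p\in\Sigma}\bigl\{px-f(p)t\bigr\}.
\end{equation}
The function $\Lambda_x$ is the piecewise constant solution with one shock through the origin, or with two shocks merging there. Thus (\ref{blow}) holds if $u$ is piecewise Lipschitz near $\ov P$, as assumed in \cite{BCS}.

\step{CASE 3.} A shock forms at $\ov P$, in a nondegenerate way. Namely, $u(\tau,\cdot)$ is continuous at $\xi$, with value $\omega$, the function $\bar u$ is $\CC^3$ on a neighborhood $J$ of the point $x_0\doteq\xi-\tau f'(\omega)$, and the initial speed $g\doteq f'(\bar u)$ satisfies
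\begin{equation}\label{nondeg}
g'(x_0)=-{1\over\tau}\,,\qquad g''(x_0)=0,\qquad g'''(x_0)>0.
\end{equation}
This is the generic situation studied in \cite{BCS}, where the inverse of $u(\tau,\cdot)$ has a nonzero third derivative at $\omega$. We set
\begin{equation}\label{agam}
a\,\doteq\,f''(\omega),\qquad\qquad \gamma\,\doteq\,{1\over\tau}\left({6\over g'''(x_0)}\right)^{1/4}.
\end{equation}

To each case there corresponds an eternal solution, that is, a solution with unit viscosity defined on all of $\R^2$.

\step{TYPE 1:} The traveling wave $S(x-\lambda t)$ joining $u^-$ to $u^+$. It is determined by
\begin{equation}\label{S}
S'\,=\,f(S)-f(u^+)-\lambda(S-u^+),\qquad S(0)={u^-+u^+\over2}\,,\qquad
\lambda={f(u^-)-f(u^+)\over u^--u^+}\,.
\end{equation}
The profile $S$ is strictly decreasing. It tends to $u^\pm$ at $\pm\infty$ exponentially fast, because $f'(u^+)<\lambda<f'(u^-)$.

\step{TYPE 2:} Call $S_1,S_2$ the profiles given by (\ref{S}) for the pairs $(u^-,u^*)$ and $(u^*,u^+)$, and $\lambda_1>\lambda_2$ their speeds. We denote by $W$ the bounded eternal solution of $W_t+f(W)_x=W_{xx}$ such that
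\begin{equation}\label{W}
\lim_{t\to-\infty}\int_\R\Big|W(t,x)-S_1(x-\lambda_1t)-S_2(x-\lambda_2t)+u^*\Big|\,dx~=~0.
\end{equation}
Since the profiles have exponential tails, it is equivalent to compare $W$ with $S_1$ to the left, and with $S_2$ to the right, of a line with intermediate speed, as in \cite{BCS}. By $\LL^1$ contraction there is at most one such solution. Its existence will come out of our proof.

\step{TYPE 3:} For $t\le0$, define $z(t,x)$ by $x=tz-z^3$. Let $Z^{(n)}$ be the solution of $Z_t+ZZ_x=Z_{xx}$ which equals $z$ at time $t=-n$, and set
\begin{equation}\label{Z}
Z(t,x)~\doteq~\lim_{n\to\infty}Z^{(n)}(t,x).
\end{equation}
This limit is computed in Lemma~\ref{l:Z}.

\medskip
The first theorem covers shocks and their interactions.

\begin{theorem}\label{t:1}
Assume {\bf (A1)-(A2)}. In Cases 1 and 2 one can find points $(\tau_\ve,\xi_\ve)\to(\tau,\xi)$ for which, as $\ve\to0$,
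\[
u_\ve(\tau_\ve+\ve t,\ \xi_\ve+\ve x)~\to~
\begin{cases} S(x-\lambda t)&\hbox{in Case 1,}\\ W(t,x)&\hbox{in Case 2,}\end{cases}
\]
locally uniformly on $\R^2$.
\end{theorem}

The second one covers shock formation.

\begin{theorem}\label{t:2}
Assume {\bf (A1)-(A2)}. In Case 3, suppose also that $\bar u_\ve\to\bar u$ in $\CC^3(J)$. Then one can find $(\tau_\ve,\xi_\ve,\omega_\ve)\to(\tau,\xi,\omega)$ for which, as $\ve\to0$,
\begin{equation}\label{lim2}
\ve^{-1/4}\Big[u_\ve\big(\tau_\ve+\ve^{1/2}t,\ \xi_\ve+f'(\omega_\ve)\,\ve^{1/2}t+\ve^{3/4}x\big)-\omega_\ve\Big]
~\to~{\gamma\over a}\,Z(\gamma^2t,\,\gamma x),
\end{equation}
locally uniformly on $\R^2$. If $\bar u_\ve=\bar u$ on $J$, one can take $(\tau_\ve,\xi_\ve,\omega_\ve)=(\tau,\xi,\omega)$.
\end{theorem}

\begin{remark}{\rm
Theorem 1.1 of \cite{BCS} also assumes that the data converge in $\CC^1$ near the feet of the backward characteristics. Theorem 1.2 of \cite{BCS} assumes convergence in $\CC^4$. That $\CC^3$ should suffice was conjectured in the last remark of that paper.}
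\end{remark}

\begin{remark}{\rm
Formula (\ref{lim2}) differs from the one printed in \cite[Theorem 1.2]{BCS}. There the term $f'(\omega_\ve)\ve^{1/2}t$ is absent, $\omega$ is subtracted in place of $\omega_\ve$, and the limit is written as $c\,Z(\sigma t,x-\lambda t)$. The proof in \cite{BCS} treats fixed data first, in coordinates where $\omega=f'(\omega)=0$ and $a=\gamma=1$. In that setting the two statements agree, with limit $Z$, and (\ref{lim2}) is what results from undoing the change of coordinates for each $\ve$.

Outside that setting the printed formula needs this correction. Without the moving frame, the rescaled functions solve
\[
\ve^{1/4}(U_t-U_{xx})+f'(\omega+\ve^{1/4}U)\,U_x~=~0.
\]
If $f'(\omega)\ne0$, every locally uniform limit is therefore independent of $x$. Moreover, the hypotheses allow $|\omega_\ve-\omega|$ to be much larger than $\ve^{1/4}$. Finally, a dilation of time preserves the viscosity only when it comes with a dilation of space.}
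\end{remark}

The paper is arranged as follows. Section~\ref{sec:2} lists the classical facts we use, and introduces the potential $v_\ve$, with $v_{\ve,x}=u_\ve$. In Section~\ref{sec:3} we bound the space-time Hessian of $v_\ve$ from above, uniformly in $\ve$. It follows that, for every limit $U$ of rescaled solutions, the pair $(U,\,f(U)-U_x)$ lies in the convex hull of the points $(p,f(p))$, $p\in\Sigma$. In Case 1 this hull is a segment, and the inclusion is exactly the ODE (\ref{S}). In Case 2 it is a triangle. In Section~\ref{sec:4} its three sides give three differential inequalities which, with a normalization, identify $W$. Theorem~\ref{t:1} is deduced in Section~\ref{sec:5}. In Section~\ref{sec:6} Jensen's inequality provides explicit upper and lower solutions, and in Section~\ref{sec:7} we obtain Theorem~\ref{t:2} by trapping $v_\ve$ between them.

No result of \cite{BCS} is used. In particular, we do without the quantitative theory of viscous shock formation in its Section 4, the localization lemmas in its Sections 6 and 9, and the accompanying modifications of the data and of the flux.

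Among earlier works, matched asymptotic expansions for fixed piecewise smooth data were constructed by Il'in and Nesterova at the collision of two shocks, and by Il'in at shock formation; see \cite{Il} and the survey \cite{Za}. The integral formula for $Z$ appears in Il'in's work. Further expansions are found in \cite{GX} for isolated shocks, and in \cite{ACG,CG,WYZ} for shock formation. They give much finer information than we do, from more regular data. Eternal solutions of viscous conservation laws, including shock mergers for Burgers' equation, are studied in \cite{GS}.

Several of our tools are borrowed. The plane of the variables $(u,\,f(u)-u_x)$ is used in \cite{BiB,BCS,BD}. Semiconcavity estimates for viscous Hamilton-Jacobi equations are known in other settings \cite{BCQ,St}, and the dilation in Lemma~\ref{l:sc} is an analytic counterpart of the time change in \cite{BCQ}. Passing to the limit in the gradients of uniformly semiconcave functions is a standard device \cite{CS,CY}. Our upper and lower solutions combine two formulas of Hopf \cite{H1,H2}. A smooth minimum of potentials also serves as a comparison function in \cite{DYY}, in the study of shock stability. Errors of size $\ve|\ln\ve|$, like the one in Step 4 of Section~\ref{sec:7}, are studied in general in \cite{CD}.

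\section{Review of standard estimates}
\label{sec:2}

Below, $C$ and $c$ denote positive constants independent of $\ve$, and $\ve$ is always taken small enough. Solutions with $\LL^1$ data are understood as the $\LL^1$ limits of solutions with bounded integrable data. We rely on the following classical facts.

\begin{itemize}
\item[{\bf (P1)}] The $\LL^1$ distance between two solutions of (\ref{cl}), or of (\ref{vcl}), does not increase in time. Under (A1)-(A2), $u_\ve\to u$ in $\CC([0,T];\LL^1(\R))$ for every $T$. See \cite{HR,Kr}; the convergence extends from BV data to $\LL^1$ data by contraction.

\item[{\bf (P2)}] Oleinik's inequality $u_{\ve,x}\le1/(c_1t)$ holds \cite{Ol}. It implies $\|u_\ve(t,\cdot)\|_{\LL^\infty}^2\le2\|\bar u_\ve\|_{\LL^1}/(c_1t)$, and the same is true for $u$. Interior parabolic estimates \cite{LSU}, in the variables $(t/\ve,x/\ve)$, then show that for every $t_0>0$ and $j,k\ge0$
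\begin{equation}\label{reg}
\bigl|\partial_t^j\partial_x^k u_\ve(t,x)\bigr|~\le~C\,\ve^{-j-k}\qquad\hbox{for } t\ge t_0,\ x\in\R.
\end{equation}

\item[{\bf (P3)}] From each point $(t,x)$ with $t>0$, the backward lines with speeds $f'(u(t,x\pm))$ are characteristics, carrying the values $u(t,x\pm)$. Two such lines do not cross. If $\bar u$ is continuous at the foot $y$ of one of them, the value carried is $\bar u(y)$. See \cite{Da,Lax}.
\end{itemize}

Adding a constant to $f$, assume $f(0)=0$, and consider the potentials
\[
v_\ve(t,x)\doteq\int_{-\infty}^xu_\ve(t,y)\,dy,\qquad\qquad v(t,x)\doteq\int_{-\infty}^xu(t,y)\,dy.
\]
By (P1) they are continuous for $t\ge0$, and $v_\ve\to v$ uniformly on $[0,T]\times\R$. For $t>0$ the function $v$ is locally Lipschitz, with $v_t=-f(u)$, while $v_\ve$ is a smooth solution of
\begin{equation}\label{HJ}
v_t+f(v_x)~=~\ve\,v_{xx}\,.
\end{equation}
The maximum principle \cite{Fr} will be applied to (\ref{HJ}) on bounded rectangles. It will also be applied on a strip, to a linear equation with bounded coefficients and functions of polynomial growth.

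Given a point $(\tau',\xi')$ and a state $\omega'$, the Galilean transformation
\begin{equation}\label{Gal}
\tilde u(t,x)=u\bigl(\tau'+t,\ \xi'+f'(\omega')t+x\bigr)-\omega',\qquad
\tilde f(p)=f(\omega'+p)-f(\omega')-f'(\omega')p
\end{equation}
takes solutions with flux $f$ to solutions with flux $\tilde f$ and the same viscosity. The new flux satisfies (A1) and $\tilde f(0)=\tilde f'(0)=0$. The new potential is obtained by the same substitution, subtracting the affine function $\omega'\,(x+f'(\omega')t)-f(\omega')t$.

\section{Limits of rescaled solutions}
\label{sec:3}

Oleinik's inequality bounds $v_{\ve,xx}$ from above. The first lemma extends this bound to all directions in the $t$-$x$ plane.

\begin{lemma}\label{l:sc}
Assume {\bf (A1)-(A2)} and let $0<2t_0<T$. On $[2t_0,T]\times\R$, the Hessian of $v_\ve$ with respect to $(t,x)$ satisfies $D^2v_\ve\le C\,I$.
\end{lemma}

\pf {\bf 1.} Fix $y\in\R$, move the origin to $(t_0,y)$, and drop the index $\ve$. For $\mu$ close to $1$, the functions $\phi\doteq v(\mu^2t,\mu x)$ and $p\doteq u(\mu^2t,\mu x)$ satisfy
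\[
\phi_x=\mu p,\qquad\qquad \phi_t+\mu^2f(p)=\ve\,\phi_{xx}\,.
\]
Let dots denote derivatives in $\mu$ at $\mu=1$, and set
\[
h~\doteq~\ddot\phi~=~4t^2v_{tt}+4tx\,v_{tx}+x^2v_{xx}+2t\,v_t\,.
\]
Differentiating both identities twice, we find
\[
h_x=2\dot p+\ddot p,\qquad\quad h_t+2f(u)+4f'(u)\dot p+f''(u)\dot p^2+f'(u)\ddot p=\ve\,h_{xx}\,.
\]
Eliminating $\ddot p$ gives, for $t\ge0$,
\[
h_t+f'(u)h_x-\ve h_{xx}~=~-2f(u)-2f'(u)\dot p-f''(u)\dot p^2~\le~{f'(u)^2\over c_1}-2f(u)~\le~C.
\]

\step{2.} By (P2), $h(0,x)=x^2u_x\le x^2/(c_1t_0)$, and $h$ grows at most quadratically in $x$. If $M$ is large, independently of $\ve$ and $y$, then $Me^{Mt}(1+x^2)$ is an upper solution of this linear problem. Hence $h\le C(1+x^2)$ for $0\le t\le T$. By (\ref{reg}), $v_t=\ve u_x-f(u)$ is uniformly bounded. For $t_0\le t\le T$ we conclude that
\[
D^2v(t,x)[e,e]~\le~C\,|e|^2,\qquad\qquad e\doteq(2t,x).
\]
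Now keep the point fixed in the original coordinates and let $y$ vary. The vector $e$ spans in turn every line other than $\{t=0\}$, and the lemma follows by continuity. \eop

In Cases 1 and 2, the functions $\delta^{-1}\bigl[v(\tau+\delta t,\xi+\delta x)-v(\tau,\xi)\bigr]$ vanish at the origin and are uniformly Lipschitz on bounded sets. By (\ref{blow}) their gradients converge in $\LL^1_{loc}$ to the gradient of $\Lambda$. Therefore
\begin{equation}\label{cone}
v(\tau+t,\xi+x)~=~v(\tau,\xi)+\Lambda(t,x)+o\bigl(|t|+|x|\bigr).
\end{equation}
Call $\Delta$ the convex hull of the points $(p,f(p))$, $p\in\Sigma$.

\begin{lemma}\label{l:hull}
In Case 1 or 2, take any points $P_\ve\to\ov P$ and set
\[
V^\ve(t,x)~\doteq~\ve^{-1}\bigl[v_\ve(P_\ve+\ve(t,x))-v_\ve(P_\ve)\bigr].
\]
Every sequence $\ve\to0$ has a subsequence along which $V^\ve$ converges, locally uniformly with all derivatives, to a solution of $V_t+f(V_x)=V_{xx}$ on $\R^2$. Each derivative of $V$ of positive order is bounded, and $U\doteq V_x$ satisfies
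\begin{equation}\label{hull}
(V_x,\,-V_t)~=~\bigl(U,\ f(U)-U_x\bigr)~\in~\Delta\qquad\hbox{on }\R^2.
\end{equation}
\end{lemma}

\pf The compactness and the bounds follow from (\ref{reg}). Fix $Q\in\R^2$, and let $(p,w)$ be the value of $(V_x,-V_t)$ at $Q$. At the points $Q_\ve\doteq P_\ve+\ve Q\to\ov P$ we have $(v_{\ve,x},-v_{\ve,t})\to(p,w)$. By Lemma~\ref{l:sc}, for $(t,x)$ in a fixed neighborhood of the origin,
\[
v_\ve\bigl(Q_\ve+(t,x)\bigr)-v_\ve(Q_\ve)~\le~v_{\ve,x}(Q_\ve)\,x+v_{\ve,t}(Q_\ve)\,t+C(t^2+x^2).
\]
Let $\ve\to0$ and use (\ref{cone}). Since $\Lambda$ is positively homogeneous, we get $\Lambda(t,x)\le px-wt$ for all $(t,x)$. Thus no line strictly separates $(p,w)$ from $\Delta$, which means that $(p,w)\in\Delta$. \eop

\section{A characterization of two merging viscous shocks}
\label{sec:4}

In this section $\Sigma=\{u^-,u^*,u^+\}$, and we use the normalization
\begin{equation}\label{norm}
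u^+<u^*=0<u^-,\qquad\qquad f(0)=f'(0)=0.
\end{equation}
Then $\lambda_1=f(u^-)/u^->0$ and $\lambda_2=f(u^+)/u^+<0$. Writing the chord from $u^+$ to $u^-$ as $w=\lambda p+\kappa$, we have
\[
\Delta~=~\bigl\{(p,w)\,;\ \ w\ge\lambda_1p,\ \ w\ge\lambda_2p,\ \ w\le\lambda p+\kappa\bigr\}.
\]
The inclusion (\ref{hull}) is also satisfied by three constants and by three families of traveling waves. One more condition rules them out.

\begin{lemma}\label{l:W}
Let $V$ solve $V_t+f(V_x)=V_{xx}$ on $\R^2$, with each derivative of positive order bounded. Assume (\ref{hull}), (\ref{norm}), and
\begin{equation}\label{touch}
V(0,0)=0,\qquad V(t,x)\le-\theta t\quad\hbox{on }\R^2,\qquad\quad\hbox{where}\quad
\theta\doteq\tfrac14\min\bigl\{f(u^-),f(u^+)\bigr\}.
\end{equation}
Then a translate of $U=V_x$ in the $t$-$x$ plane satisfies (\ref{W}).
\end{lemma}

\pf {\bf 1.} By (\ref{hull}) we have $u^+\le U\le u^-$. Since $\Delta$ lies above the graph of $f$, we also have $U_x\le0$, so that $V$ is concave in $x$. The three sides of $\Delta$ give
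\begin{equation}\label{mono}
V_t+\lambda_1V_x\le0,\qquad V_t+\lambda_2V_x\le0,\qquad V_t+\lambda V_x\ge-\kappa.
\end{equation}
The first two inequalities can be written as $U_x\le f(U)-\lambda_iU$, whereas $S_i'=f(S_i)-\lambda_iS_i$. By comparison for ODEs, if $\phi$ is any translate of $S_1$ or $S_2$, then
\begin{equation}\label{steep}
\begin{array}{l}
U(t,y)\le\phi(y)\quad\Longrightarrow\quad U(t,x)\le\phi(x)\quad\hbox{for all }x\ge y,\\[1mm]
U(t,y)\ge\phi(y)\quad\Longrightarrow\quad U(t,x)\ge\phi(x)\quad\hbox{for all }x\le y.
\end{array}
\end{equation}

\step{2.} We first bound $V$ between the two shocks. Let $t<0$. By (\ref{mono}) and (\ref{touch}), $V(t,\lambda_it)\ge0$, while $V(t,\cdot)\le\theta|t|$. Concavity yields
\[
U(t,\lambda_1t/2)~\le~{V(t,\lambda_1t/2)-V(t,\lambda_1t)\over\lambda_1|t|/2}~\le~{2\theta\over\lambda_1}~\le~{u^-\over2}~=~S_1(0),
\]
and in the same way $U(t,\lambda_2t/2)\ge S_2(0)$. By (\ref{steep}),
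\[
S_2(x-\lambda_2t/2)~\le~U(t,x)~\le~S_1(x-\lambda_1t/2)\qquad\hbox{for }\ \lambda_1t/2\le x\le\lambda_2t/2.
\]
Hence $|U(t,x)|\le Ce^{-c|t|}$ for $x\in[0,1]$ and $t\le0$. It follows that
\[
{d\over dt}\int_0^1V\,dx~=~U(t,1)-U(t,0)-\int_0^1f(U)\,dx
\]
is integrable over $t\le0$, so $V(t,0)$ is bounded there. Again by concavity,
\begin{equation}\label{mid}
V(t,x)~\le~C+Ce^{-c|t|}\,|x|\qquad\qquad\hbox{for } t\le0,\ x\in\R.
\end{equation}

\step{3.} Next we bound $V$ outside the two shocks. Since $V+\theta t$ has a maximum at the origin, $U(0,0)=0$ and $U_x(0,0)=V_t(0,0)=-\theta<0$. So $U(0,\cdot)$ takes values both in $]0,u^-[$ and in $]u^+,0[$. By (\ref{steep}) it tends to $u^\pm$ exponentially fast as $x\to\pm\infty$. Hence $V(0,x)\le u^\pm x+C$ for all $x$ and both signs. The last inequality in (\ref{mono}) and the identity $\lambda u^\pm+\kappa=f(u^\pm)$ now give
\begin{equation}\label{out}
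V(t,x)~\le~V(0,x-\lambda t)-\kappa t~\le~u^\pm x-f(u^\pm)\,t+C\qquad\hbox{for }t\le0,\ x\in\R.
\end{equation}

\step{4.} By (\ref{mono}), as $s$ decreases to $-\infty$ the quantity $V(s,x+\lambda_1s)$ increases to a limit $\Phi(x)$. By (\ref{mid}) and (\ref{out}),
\begin{equation}\label{Phi}
\Phi(x)~\le~C+\min\{0,\,u^-x\}.
\end{equation}
The solutions $V(t+s,x+\lambda_1s)$ therefore converge to $\Phi(x-\lambda_1t)$. Their derivatives are bounded, so they also converge, locally uniformly. Hence $\phi\doteq\Phi'$ is a bounded solution of $\phi'=f(\phi)-\lambda_1\phi$ on $\R$. The constant solutions $0$ and $u^-$ are excluded by (\ref{Phi}), so $\phi=S_1(\cdot-y_1)$ for some $y_1$. In other words,
\[
U_1(t,x)~\doteq~U(t,\,x+\lambda_1t+y_1)~\to~S_1(x)\qquad\hbox{as }t\to-\infty.
\]

\step{5.} For $t$ sufficiently negative we have $S_1(1)\le U_1(t,0)\le S_1(-1)$. By (\ref{steep}),
\[
S_1(x+1)\le U_1(t,x)\le u^-\quad\hbox{for }x\le0,\qquad\quad U_1(t,x)\le S_1(x-1)\quad\hbox{for }x\ge0.
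\]
Dominated convergence then shows that, as $t\to-\infty$,
\[
\bigl\|\max\{U(t,\cdot),0\}-S_1(\cdot-\lambda_1t-y_1)\bigr\|_{\LL^1}~\to~0.
\]
The same argument along lines with speed $\lambda_2$ provides $y_2$ such that
\[
\bigl\|\min\{U(t,\cdot),0\}-S_2(\cdot-\lambda_2t-y_2)\bigr\|_{\LL^1}~\to~0.
\]
Adding these, and moving the origin to the point where the two lines $x=\lambda_it+y_i$ meet, we obtain (\ref{W}). \eop

\section{Proof of Theorem~\ref{t:1}}
\label{sec:5}

In both cases we rescale around a local maximum of $v_\ve$ minus a linear function.

\subsection{One shock.}
Let $m\doteq(u^-+u^+)/2$. By (\ref{cone}), the map $x\mapsto v(\tau,x)-mx$ has a strict local maximum at $\xi$. By uniform convergence, $x\mapsto v_\ve(\tau,x)-mx$ has a local maximum at some point $\xi_\ve\to\xi$, and there $u_\ve(\tau,\xi_\ve)=m$.

Apply Lemma~\ref{l:hull} with $P_\ve=(\tau,\xi_\ve)$. Since $\Delta$ is a segment, every limit $U$ satisfies
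\[
f(U)-U_x~=~f(u^+)+\lambda(U-u^+),\qquad\qquad U(0,0)=m.
\]
Comparing with (\ref{S}) gives $U(0,\cdot)=S$. Differentiating in $x$ gives $U_t=-\lambda U_x$. Thus every subsequential limit equals $S(x-\lambda t)$, and the whole family converges.

\subsection{Two merging shocks.}
Apply (\ref{Gal}) at the point $\ov P$ with the state $u^*$. This transformation is affine and commutes with the rescalings, so (\ref{cone}), Lemma~\ref{l:hull} and the locally uniform convergence $v_\ve\to v$ are preserved. We can thus assume (\ref{norm}).

With $\theta$ as in (\ref{touch}), the homogeneous function $\Lambda+\theta t$ is negative outside the origin. Indeed, $\Lambda\le0$ everywhere, $\Lambda(0,x)<0$ for $x\ne0$, and $\Lambda\le-4\theta t$ for $t>0$. By (\ref{cone}), on a small closed disc centered at $\ov P$ the function $v+\theta t$ attains its maximum only at $\ov P$. Let $P_\ve$ maximize $v_\ve+\theta t$ on this disc. Then $P_\ve\to\ov P$, and every limit $V$ in Lemma~\ref{l:hull} satisfies (\ref{touch}).

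By Lemma~\ref{l:W}, the solution $W$ exists, and every sequence $\ve\to0$ has a subsequence along which, for some $Q\in\R^2$,
\[
u_\ve\bigl(P_\ve+\ve Q+\ve(t,x)\bigr)~\to~W(t,x)\qquad\hbox{locally uniformly.}
\]
Consequently, given $n\ge1$, for all sufficiently small $\ve$ there is a point $P'_\ve$ with
\[
|P'_\ve-\ov P|\le{1\over n}\,,\qquad\qquad \sup_{|t|+|x|\le n}\Big|u_\ve\bigl(P'_\ve+\ve(t,x)\bigr)-W(t,x)\Big|\le{1\over n}\,.
\]
Indeed, a sequence of exceptional values $\ve\to0$ would have no subsequence as above. Letting $n$ tend to infinity slowly enough as $\ve\to0$, we obtain the required points $(\tau_\ve,\xi_\ve)$. \eop

\section{Explicit solutions and comparison functions}
\label{sec:6}

We start by checking that the limit (\ref{Z}) is Il'in's solution \cite{Il}.

\begin{lemma}\label{l:Z}
The limit (\ref{Z}) exists for all $(t,x)\in\R^2$, and
\begin{equation}\label{Pearcey}
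Z(t,x)~=~{\int_\R p\,e^{E(t,x,p)}\,dp\over\int_\R e^{E(t,x,p)}\,dp}\,,\qquad\qquad
E(t,x,p)\,\doteq\,-{px\over2}+{tp^2\over4}-{p^4\over8}\,.
\end{equation}
\end{lemma}

\pf By the Cole-Hopf formula \cite{H1}, for $t>-n$ the value $Z^{(n)}(t,x)$ is the average of $z(-n,y)$ with respect to the weight
\[
\exp\left\{-{(x-y)^2\over4(t+n)}-{1\over2}\int_0^yz(-n,y')\,dy'\right\}dy.
\]
Substitute $y=-np-p^3$. Then $z(-n,y)=p$, and the inner integral equals $-np^2/2-3p^4/4$. Up to the factor $n$, the weight becomes
\[
\exp\left\{E(t,x,p)-{(x-tp+p^3)^2\over4(t+n)}\right\}\left(1+{3p^2\over n}\right)dp.
\]
Now let $n\to\infty$, by dominated convergence. \eop

For a general flux, integrals of this kind give upper and lower solutions.

\begin{lemma}\label{l:B}
Let $k,\delta>0$, let $G$ be continuous on $[-\delta,\delta]$, and set
\[
B(t,x)~\doteq~-{2\ve\over k}\,\ln\int_{-\delta}^\delta\exp\Big\{-{k\over2\ve}\bigl(px-tf(p)+G(p)\bigr)\Big\}\,dp.
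\]
If $f''\le k$ on $[-\delta,\delta]$, then $B$ is an upper solution of (\ref{HJ}). If $f''\ge k$ on $[-\delta,\delta]$, it is a lower solution.
\end{lemma}

\pf Let $\langle\cdot\rangle$ denote the average over $p\in[-\delta,\delta]$, weighted by the integrand. Then
\[
B_x=\langle p\rangle,\qquad B_t=-\langle f(p)\rangle,\qquad \ve B_{xx}=-{k\over2}\bigl(\langle p^2\rangle-\langle p\rangle^2\bigr).
\]
With $\psi(p)\doteq kp^2/2-f(p)$, this gives
\[
B_t+f(B_x)-\ve B_{xx}~=~\langle\psi(p)\rangle-\psi(\langle p\rangle).
\]
The function $\psi$ is convex in the first case and concave in the second, so Jensen's inequality gives the sign. \eop

\section{Proof of Theorem~\ref{t:2}}
\label{sec:7}

We apply Lemma~\ref{l:B} twice. A first comparison, on a rectangle of fixed width, controls $v_\ve$ with an error $C\ve|\ln\ve|$. This supplies the boundary values for a second comparison on a thin rectangle. There only a small range of $p$ matters, so that $f''$ is almost constant and the error is $o(\ve)$.

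\step{1. Choice of coordinates.} The functions $g_\ve\doteq f'(\bar u_\ve)$ converge to $g$ in $\CC^3$ near $x_0$. By (\ref{nondeg}), $g_\ve''$ has a unique zero $x_\ve$ near $x_0$, and $x_\ve\to x_0$. Define
\[
\tau_\ve\doteq-{1\over g_\ve'(x_\ve)}\,,\qquad\omega_\ve\doteq\bar u_\ve(x_\ve),\qquad\xi_\ve\doteq x_\ve+\tau_\ve f'(\omega_\ve).
\]
Since $\bar u(x_0)=\omega$ by (P3), these converge to $\tau,\omega,\xi$. They are equal to $\tau,\omega,\xi$ if $\bar u_\ve=\bar u$ on $J$. The value $\ve=0$ will refer to the inviscid solution.

For each $\ve\ge0$, apply (\ref{Gal}) at the point $(\tau_\ve,\xi_\ve)$ with the state $\omega_\ve$. We call the new flux $f_\ve$, and keep the names $u_\ve,v_\ve$. The initial time is now $-\tau_\ve$, and we normalize $v_\ve(-\tau_\ve,0)=0$. Then $f_\ve\to f_0$ locally uniformly with all derivatives, $f_0''(0)=a$, and
\begin{equation}\label{unif}
v_\ve(s-\tau_\ve,x)~\to~v_0(s-\tau,x)\qquad\hbox{uniformly on bounded subsets of }\{s\ge0\}.
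\end{equation}
The left hand side of (\ref{lim2}) is the $x$-derivative of
\[
V^\ve(t,x)~\doteq~\ve^{-1}v_\ve(\ve^{1/2}t,\,\ve^{3/4}x).
\]

\step{2. The data and the inviscid solution.} Because $\bar u'(x_0)=-1/(a\tau)$, the initial data $u_\ve(-\tau_\ve,\cdot)$ have strictly decreasing local inverses $Y_\ve$, defined on a fixed neighborhood of $0$. They satisfy $Y_\ve(p)=-(a\tau+o(1))\,p$ as $(\ve,p)\to0$. The characteristic line carrying the value $p$ reaches $t=0$ at
\[
X_\ve(p)~\doteq~Y_\ve(p)+\tau_\ve f_\ve'(p)~=~y+\tau_\ve\bigl[g_\ve(x_\ve+y)-g_\ve(x_\ve)\bigr],\qquad y=Y_\ve(p).
\]
By the choice of $x_\ve$ and $\tau_\ve$, the last expression vanishes at $y=0$ together with its first two derivatives. Taylor's formula gives, as $(\ve,p)\to0$,
\[
X_\ve(p)=-(b+o(1))\,p^3,\qquad\qquad b\,\doteq\,{a^3\tau^4g'''(x_0)\over6}\,=\,{a^3\over\gamma^4}\,.
\]
Moreover, by (\ref{nondeg}), $X_0$ is strictly decreasing near $0$.

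Fix $0<\eta<b/4$. From now on, constants may depend on $\eta$. Choose $\delta_0>0$ so that, on $[-\delta_0,\delta_0]$ and for all small $\ve\ge0$, the above monotonicity properties hold and $G_\ve(p)\doteq-\int_0^pX_\ve$ satisfies
\begin{equation}\label{G}
(b-\eta)\,p^4/4~\le~G_\ve(p)~\le~(b+\eta)\,p^4/4.
\end{equation}
We claim that, for some $r>0$, the formula
\begin{equation}\label{Hopf}
v_\ve(t,x)~=~\min_{|p|\le\delta_0}\bigl\{px-tf_\ve(p)+G_\ve(p)\bigr\},\qquad\qquad|x|\le r,
\end{equation}
holds in the two cases
\begin{equation}\label{two}
\hbox{(a)}\quad t=-\tau_\ve\ \hbox{ and $\ve$ is small},\qquad\qquad\hbox{(b)}\quad-\tau\le t\le0\ \hbox{ and }\ \ve=0.
\end{equation}
To see this, we first check that $p=u_\ve(t,x)$ lies in $[-\delta_0,\delta_0]$ and solves
\begin{equation}\label{char}
x~=~X_\ve(p)+tf_\ve'(p).
\end{equation}
In case (a) this just says $x=Y_\ve(p)$. In case (b) we use (P3). Since $u_0(0,\cdot)$ is continuous at $0$, for small $r$ the backward characteristics from $(0,\pm r)$ have their feet in $Y_0([-\delta_0,\delta_0])$. They carry values $p_\pm$ with $X_0(p_\pm)=\pm r$. Hence $p_+<0<p_-$, and these two lines enclose the rectangle $[-\tau,0]\times[-r,r]$. All backward characteristics from the rectangle thus have their feet in the same interval, which gives (\ref{char}).

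In both cases the right hand side of (\ref{char}) is strictly decreasing in $p$. So $u_\ve(t,x)$ is the unique minimizer in (\ref{Hopf}), and the two sides of (\ref{Hopf}) have the same $x$-derivative. Both vanish at $x=0$; in case (b) this is because $u_0$ is continuous on the rectangle and $v_{0,t}=-f_0(u_0)=0$ along $x=0$. This proves the claim.

\step{3. Comparison functions.} For $|\beta-b|\le3\eta$, $k\in[c_1,c_2]$ and $\delta\in[\ve,\delta_0]$, define
\[
\Psi_\beta(t,x,p)\doteq px-tf_\ve(p)+{\beta p^4\over4}\,,\qquad\qquad H_\beta(t,x)\doteq\min_{|p|\le\delta_0}\Psi_\beta(t,x,p),
\]
and, for $\ve>0$,
\[
B_{\beta,k,\delta}(t,x)~\doteq~-{2\ve\over k}\,\ln\left({a\sqrt\tau\over\sqrt{4\pi\ve}}\int_{-\delta}^\delta e^{-k\Psi_\beta(t,x,p)/(2\ve)}\,dp\right).
\]
Up to an additive constant, this is a function of the type in Lemma~\ref{l:B}. We work on the rectangles
\[
R(\rho)~\doteq~[-\tau_\ve,\ \ve^{1/5}]\times[-\rho,\rho],\qquad\qquad\rho\le r,
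\]
and use three estimates. First, by (\ref{G}) and (\ref{Hopf}),
\begin{equation}\label{e1}
H_{b-\eta}~\le~v_\ve~\le~H_{b+\eta}\qquad\hbox{for $|x|\le r$, in the two cases (\ref{two}).}
\end{equation}
Second, a minimizer $p$ in the definition of $H_\beta$ satisfies either $|p|=\delta_0$ or $x=tf'_\ve(p)-\beta p^3$. Either way $|p|\ge c|x|$ on $R(r)$. Evaluating $\Psi_\beta$ at a minimizer of $\Psi_{\beta+\eta}$, we obtain, for $\beta\le b+2\eta$,
\begin{equation}\label{e2}
H_{\beta+\eta}-H_\beta~\ge~c\,x^4\qquad\hbox{on }R(r).
\end{equation}
Third, consider a point of $R(r)$ where some minimizer lies in $[-\delta,\delta]$. Since $\Psi_\beta$ is uniformly Lipschitz in $p$, the integral of $e^{-k(\Psi_\beta-H_\beta)/(2\ve)}$ over $[-\delta,\delta]$ is between $c\ve$ and $2\delta_0$. At such a point,
\begin{equation}\label{e3}
|B_{\beta,k,\delta}-H_\beta|~\le~C\ve|\ln\ve|.
\end{equation}

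\step{4. The first comparison.} For small $\ve$, the inequalities $H_{b-2\eta}\le v_\ve\le H_{b+2\eta}$ hold on the base and on the lateral sides of $R(r)$. On the base they follow from (\ref{e1}). On the sides, (\ref{e1}) and (\ref{e2}) show that they hold for $\ve=0$ with a margin $cr^4$. By (\ref{unif}) and continuity they persist for small $\ve$.

By Lemma~\ref{l:B}, $B_{b-2\eta,c_1,\delta_0}$ is a lower solution and $B_{b+2\eta,c_2,\delta_0}$ is an upper solution. Using (\ref{e3}) on the boundary, then the maximum principle, and then (\ref{e3}) again, we find
\begin{equation}\label{rough}
H_{b-2\eta}-C\ve|\ln\ve|~\le~v_\ve~\le~H_{b+2\eta}+C\ve|\ln\ve|\qquad\hbox{on }R(r).
\end{equation}

\step{5. The second comparison.} Take $\delta\doteq\ve^{1/20}$. Let $k^-$ and $k^+$ be the minimum and the maximum of $f_\ve''$ on $[-\delta,\delta]$, so that
\begin{equation}\label{k}
|k^\pm-f_\ve''(0)|\le C\ve^{1/20},\qquad\qquad k^\pm\to a.
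\end{equation}
Set $B^\pm\doteq B_{b\pm3\eta,\,k^\pm,\,\delta}$. Then $B^-$ is a lower solution and $B^+$ is an upper solution. We compare them with $v_\ve$ on $R(\ve^{1/5})$.

On this rectangle, any minimizer $p$ of $\Psi_\beta$ has $\Psi_\beta(p)\le\Psi_\beta(0)=0$. This forces $|p|^3\le C\ve^{1/5}$, hence $|p|\le\delta/2$, and so (\ref{e3}) applies to $B^\pm$. On the lateral sides, the gap in (\ref{e2}) is $c\,\ve^{4/5}$, which exceeds the errors in (\ref{e3}) and (\ref{rough}). Thus $B^-\le v_\ve\le B^+$ on these sides.

On the base, $\partial_p^2\Psi_\beta=\tau_\ve f_\ve''(p)+3\beta p^2=a\tau+o(1)$, uniformly for $|p|\le\delta$. The minimizer is at distance at least $\delta/2$ from the endpoints $\pm\delta$, and $\delta/\sqrt\ve\to\infty$. Bounding the integrand above and below by Gaussians, we obtain
\[
\int_{-\delta}^\delta e^{-k^\pm(\Psi_\beta-H_\beta)/(2\ve)}\,dp~=~\bigl(1+o(1)\bigr){\sqrt{4\pi\ve}\over a\sqrt\tau}\,,
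\]
uniformly on the base. That is, $B^\pm=H_{b\pm3\eta}+o(\ve)$ there. By (\ref{e1}) and the maximum principle,
\begin{equation}\label{fine}
B^--o(\ve)~\le~v_\ve~\le~B^++o(\ve)\qquad\hbox{uniformly on }R(\ve^{1/5}).
\end{equation}

\step{6. Passing to the limit.} If $(t,x)$ ranges in a bounded set and $\ve$ is small, the point $(\ve^{1/2}t,\ve^{3/4}x)$ lies in $R(\ve^{1/5})$. In the integrals defining $B^\pm$ we substitute $p=\ve^{1/4}q$, and observe that
\[
\ve^{-1}\Psi_\beta(\ve^{1/2}t,\,\ve^{3/4}x,\,\ve^{1/4}q)~=~qx-t\,\ve^{-1/2}f_\ve(\ve^{1/4}q)+{\beta q^4\over4}\,.
\]
Here $\ve^{-1/2}f_\ve(\ve^{1/4}q)$ lies between $0$ and $c_2q^2/2$, and tends to $aq^2/2$. By dominated convergence, locally uniformly in $(t,x)$,
\[
\ve^{-1}B^\pm(\ve^{1/2}t,\ve^{3/4}x)~=~-{2\over k^\pm}\ln\left({a\sqrt\tau\over\sqrt{4\pi}}\,\ve^{-1/4}\right)+\Pi_{b\pm3\eta}(t,x)+o(1),
\]
where
\[
\Pi_\beta(t,x)~\doteq~-{2\over a}\ln\int_\R\exp\Big\{-{a\over2}\Big(qx-{a\,tq^2\over2}+{\beta q^4\over4}\Big)\Big\}\,dq.
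\]
By (\ref{k}), replacing $k^\pm$ with $f''_\ve(0)$ changes the constant term by at most $C\ve^{1/20}|\ln\ve|=o(1)$. The resulting constant $m_\ve$ depends neither on the sign nor on $\eta$. Thus (\ref{fine}) gives
\[
\Pi_{b-3\eta}-o(1)~\le~V^\ve-m_\ve~\le~\Pi_{b+3\eta}+o(1).
\]
Since $\eta$ is arbitrary, $V^\ve-m_\ve\to\Pi_b$ locally uniformly.

By Oleinik's inequality, $V^\ve_{xx}=\ve^{1/2}u_{\ve,x}\le1$ on any bounded set, for $\ve$ small. Hence, for $h>0$,
\[
{V^\ve(t,x+h)-V^\ve(t,x)\over h}-h~\le~V^\ve_x(t,x)~\le~{V^\ve(t,x)-V^\ve(t,x-h)\over h}+h.
\]
Letting $\ve\to0$ and then $h\to0$, we see that $V^\ve_x\to\partial_x\Pi_b$ locally uniformly. Finally, since $b\gamma^4=a^3$, the substitution $q=\gamma p/a$ turns the exponent in $\Pi_b$ into $E(\gamma^2t,\gamma x,p)$. By (\ref{Pearcey}),
\[
\partial_x\Pi_b(t,x)~=~{\gamma\over a}\,Z(\gamma^2t,\gamma x).
\]
This proves (\ref{lim2}). \eop

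\end{document}
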